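\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gN}{\mathfrak N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\oh}{\frac12}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\bla}{{\boldsymbol\lambda}}
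\newcommand{\sExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}

\begin{document}

\title[The refined topological vertex beyond toric geometry]{Motivic Donaldson--Thomas invariants and the refined topological vertex beyond toric geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Calabi--Yau threefold with a $\C^*$-action that preserves the volume form and has no isolated fixed points. We give a closed formula for the motivic series of attracted stable pairs on $X$, in all curve classes, with values in monodromic mixed Hodge structures. It is a sum over partitions of products of zeta functions of the fixed curves and of the spaces of flow lines. The refined topological vertex appears as the local factor of this product. As an application, we obtain the motivic form of geometric engineering for local curves and local ruled surfaces of any genus.
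\end{abstract}

\maketitle

\section*{Introduction}

The refined topological vertex of Iqbal, Koz\c caz and Vafa \cite{IKV} is a combinatorial recipe for the refined partition function of a toric Calabi--Yau threefold with a \emph{preferred direction}. Dimofte and Gukov \cite{DG} proposed that it computes the motivic Donaldson--Thomas (DT) invariants of \cite{KS,BBS}. Morrison, Mozgovoy, Nagao and Szendr\H oi \cite{MMNS} confirmed this for stable pairs (PT) on the resolved conifold. They evaluated both sides, and asked for a mathematical interpretation of the vertex itself.

The toric case is now well understood. The quiver method was extended to toric small resolutions in \cite{MN}. Nekrasov and Okounkov \cite{NO} obtained the refined vertex as a limit of the $K$-theoretic vertex; see also \cite{Arb,CKK}. Hyperbolic localization \cite{Des} relates such limits to vanishing cycle cohomology. All the motives in these formulae are of Tate type.

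Less is known without a dense torus. Davison and Meinhardt \cite{DM2} computed the motivic invariants of $(-2)$-curves. For local curves and local ruled surfaces of genus $g$ there is an unrefined vertex formalism \cite{DFS}, and Chuang, Diaconescu and Pan \cite{CDP1,CDP2} predicted that the motivic series is an instanton sum with $g$ adjoint hypermultiplets. Monavari \cite{Mon} computed the $K$-theoretic refinement for local curves. That refinement is constant as the curve varies, so it does not determine the Hodge structures.

In this paper we show that the toric hypothesis can be dropped: the preferred direction alone produces the formula. A preferred direction is a volume-preserving action of $\C^*$ without isolated fixed points. Besides the toric examples of \cite{IKV}, such actions exist on split local curves, local ruled surfaces, small resolutions of $cA_n$ singularities, and resolved conic bundles over arbitrary symplectic surfaces.

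The fixed loci in the moduli spaces are now of positive dimension and in general singular, and we make no attempt to describe them. Instead we carry out the plan of \cite{MMNS}, a universal series followed by a framing, in the category of \emph{equivariant} sheaves. The framing object is the ideal of a monomial thickening of the fixed curves. The main observation is that this ideal is equivariantly rigid, and behaves like a projective module towards its own quotients (Proposition~\ref{prop:rigid}). The link between Maya diagrams, wall crossing and the refined vertex was found for toric small resolutions by Nagao \cite{Nag1,Nag2}.

\subsection*{Main result}
Let $X$ be a smooth connected quasi-projective threefold with a volume form. Let $T=\C^*$ act faithfully on $X$, preserving the volume form and without isolated fixed points. Fix orientation data (Section~\ref{sec:stacks}).

The fixed locus is a disjoint union of smooth connected curves $C_1,\dots,C_r$. The normal bundle of $C_i$ is a sum $L_i^+\oplus L_i^-$ of line bundles of weights $\pm1$. If $C_i$ is projective, let $g_i$ be its genus and put $d_i^\pm=\deg L_i^\pm$. A \emph{chain} from $C_i$ to $C_j$ is a connected compact reduced union of closures of one-dimensional orbits, which leaves $C_i$ along $L_i^-$ and arrives at $C_j$ along $L_j^+$. These chains form an open subscheme $M_{ij}$ of the fixed locus in the Hilbert scheme. Each connected component $M$ of $M_{ij}$ is a smooth curve or a fat point (Corollary~\ref{cor:chains}). Let $\beta_M\in H_2(X,\Z)$ be the class of its chains, and put
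\[
h_M=\begin{cases}
[H^*_c(M,\varepsilon_M)] & \text{if $M$ is a curve},\\
1-[\mu_{m+1}] & \text{if } M\cong\Spec\C[x]/(x^m).
\end{cases}
\]
Here $\varepsilon_M$ is the sign local system given by the orientation. Put also $h_{C_i}=[H^*_c(C_i)]$. For any of these spaces, define
\[
\zeta_M(z)=\sum_{n\ge0}\sigma^n(h_M)\,(\LL^{-\oh}z)^n,
\]
where $\sigma^n$ is the symmetric power. Thus $\zeta_{C_i}(z)=\sum_n[\Sym^nC_i]_\vir z^n$, and $\zeta_M(z)=1+z$ for a reduced point.

Let $P_n(X,\beta)$ be the space of stable pairs \cite{PT}, and let $P_n^+(X,\beta)$ be the set of pairs $E$ for which $\lim_{z\to0}z\cdot E$ exists. We compute
\[
Z^+_\PT=\sum_{n,\beta}\,[P^+_n(X,\beta)]_\vir\,s^nQ^\beta .
\]
This is the full motivic series $Z_\PT$ whenever all limits exist, for instance when the moduli spaces are proper. Put $q=\LL^\oh s$ and $t=\LL^{-\oh}s$. For a partition $\lambda$ with transpose $\lambda'$, put $n(\lambda)=\sum_a(a-1)\lambda_a$ and
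\[
w_i(\lambda)=\Bigl(q^{1-g_i}\,\LL^{d_i^+/2}\,Q^{[C_i]}\Bigr)^{|\lambda|}\,q^{-d_i^-n(\lambda')}\,t^{-d_i^+n(\lambda)},\qquad w_i(\emptyset)=1 .
\]

To keep the local systems simple, we assume in this introduction that
\begin{itemize}
\item[(A1)] the orientation line bundle is trivial on the family of skyscraper sheaves;
\item[(A2)] each one-dimensional component of each $M_{ij}$ is projective or is $\A^1$.
\end{itemize}
Without these assumptions the formula below still holds, with each zeta function twisted by its own sign local system (Theorem~\ref{thm:general}).

\begin{mthm}\label{thm:main}
We have
\begin{multline*}
Z_\PT^+=\sum_{\lambda^1,\dots,\lambda^r}\ \prod_{i}\Bigl(w_i(\lambda^i)\prod_{\square\in\lambda^i}\zeta_{C_i}\bigl(s\,q^{\arm(\square)}t^{\leg(\square)}\bigr)\Bigr)\\
\cdot\prod_{i\neq j}\ \prod_{M\subset M_{ij}}\ \prod_{a,b\ge1}\zeta_M\Bigl(Q^{\beta_M}s\,q^{\,b-1-\lambda^i_a}\,t^{\,a-1-(\lambda^j)'_b}\Bigr).
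\end{multline*}
The sum runs over tuples of partitions with $\lambda^i=\emptyset$ whenever $C_i$ is not projective, and $M$ runs over connected components.
\end{mthm}

The term indexed by $(\lambda^1,\dots,\lambda^r)$ has a geometric meaning. It is the motivic series of the pairs whose limit has generic cross-section $\lambda^i$ along $C_i$.

\begin{mcor}\label{cor:eng}
Let $C$ be a smooth projective curve of genus $g$. Write $\zeta=\zeta_C$, and use the standard orientation \eqref{eq:standard}.
\begin{enumerate}
\item Let $X$ be the total space of $L^+\oplus L^-$, where $L^+\otimes L^-\cong K_C$. Then
\[
Z_\PT^+=\sum_\lambda w_1(\lambda)\prod_{\square\in\lambda}\zeta\bigl(s\,q^{\arm(\square)}t^{\leg(\square)}\bigr).
\]
If $\deg L^-<0$, then $Z^+_\PT=Z_\PT$.
\item Let $X=K_S$, where $S=\PP(\OO_C\oplus N)$ and $\deg N=d$. Let $f$ be the fibre class. Let $C_1,C_2$ be the two sections, with $(d_1^+,d_1^-)=(2g-2+d,-d)$ and $(d_2^+,d_2^-)=(d,2g-2-d)$. Then
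\begin{align*}
Z^+_\PT=\prod_{a,b\ge0}\zeta(Q^fsq^at^b)&\sum_{\lambda,\mu}w_1(\lambda)w_2(\mu)\\
\cdot&\prod_{\square\in\lambda}\zeta\bigl(sq^{\arm_\lambda}t^{\leg_\lambda}\bigr)\,\zeta\bigl(Q^fsq^{-\arm_\lambda-1}t^{-\leg_\mu-1}\bigr)\\
\cdot&\prod_{\square\in\mu}\zeta\bigl(sq^{\arm_\mu}t^{\leg_\mu}\bigr)\,\zeta\bigl(Q^fsq^{\arm_\mu}t^{\leg_\lambda}\bigr).
\end{align*}
If $d>2g-2$ and $d\geq0$, then $Z^+_\PT=Z_\PT$.
\end{enumerate}
\end{mcor}

The function $\zeta$ has a denominator of degree $2$ and a numerator of degree $2g$. So these are Nekrasov sums of ranks one and two with $g$ adjoint hypermultiplets, in which the Hodge structure $H^1(C)$ takes the place of the adjoint masses.

\begin{mcor}\label{cor:rat}
The coefficient of $Q^\beta$ in $Z^+_\PT$ is the expansion of a rational function of $s$, invariant under $s\mapsto s^{-1}$. The corresponding series for Hilbert schemes satisfies $Z^+_\DT=Z^+_\DT|_{Q=0}\cdot Z^+_\PT$.
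\end{mcor}

For a motivic DT/PT correspondence that uses no torus action, see \cite{Cha}.

Our results have three limitations. We work with Hodge realizations, whereas \cite{MMNS} works with Chow motives. When some limits fail to exist, we compute only the attracted part of the moduli space. Finally, actions with isolated fixed points, such as those on local $\PP^2$, are not covered.

\section{Preliminaries}

\subsection{Motives}
Our motives lie in the rational Grothendieck ring of monodromic mixed Hodge structures, completed with respect to $\LL^{-1}$. Symmetric powers of complexes define the operations $\sigma^n$. We put $\LL^\oh=1-[\mu_2]$. This has Euler number $-1$, and is the negative of the square root used in \cite{MMNS}. For a motive $h$, put
\[
\mathsf E(h;z)=\sum_{n\ge0}\sigma^n\Bigl(\frac h{\LL-1}\Bigr)z^n,\qquad
\zeta(h;z)=\sum_{n\ge0}\sigma^n(h)\,(\LL^{-\oh}z)^n .
\]
Since $\sigma^n(\LL h)=\LL^n\sigma^n(h)$, we have
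\begin{equation}\label{eq:Ezeta}
\mathsf E(h;\LL^\oh z)=\zeta(h;z)\,\mathsf E(h;\LL^{-\oh}z).
\end{equation}

An oriented d-critical stack carries a DT sheaf, which is a monodromic mixed Hodge module \cite{Joy,BBBJ,Des}. For a constructible subset $\cS$ of finite type, $[\cS]_\vir$ denotes the class of the compactly supported cohomology of $\cS$ with coefficients in this sheaf. It is additive, and it is multiplicative by the Thom--Sebastiani theorem.

On a smooth stack $\mathfrak X$ the d-critical structure is zero. Every orientation is the canonical bundle twisted by a sign local system $\varepsilon$, and then $[\mathfrak X]_\vir=\LL^{-\dim\mathfrak X/2}[H^*_c(\mathfrak X,\varepsilon)]$.

\subsection{Moduli stacks and orientation data}\label{sec:stacks}
Choose a smooth projective equivariant compactification $\overline X$. Let $\gM$ be the stack of objects $F[-1]$, where $F$ is a coherent sheaf on $X$ with proper support of dimension at most one. We drop the shift when only sheaves are involved. Let $\gN$ be the stack of perfect complexes $E$ on $\overline X$ with trivialized determinant and $\Ext^{<0}(E,E)=0$, which are line bundles outside a proper subscheme of $X$ of dimension at most one. The Hilbert schemes of curves and the spaces of stable pairs on $X$ are open in $\gN$ \cite{PT}.

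Both stacks have $(-1)$-shifted symplectic structures, and hence d-critical structures \cite{BBBJ}. For $\gM$ this is the construction of \cite{PTVV} with supports \cite[Theorem 5.1]{KaPS}. The same construction applies to $\gN$. Indeed, among rank one perfect complexes with trivialized determinant, the line bundles form an open substack equivalent to a point. So the $2$-shifted form $\mathrm{ch}_2$ of a family over $B$ lifts canonically to a form supported on a subset of $X\times B$ that is proper over $B$. One multiplies this by the volume form and integrates. The tangent complex is the traceless complex $\RHom(E,E)_0[1]$, and nondegeneracy is Serre duality. The resulting d-critical structures are $T$-invariant. They are additive under direct sums, because $\mathrm{ch}_2$ is.

By \emph{orientation data} \cite{KS} we mean square roots $o(E)$ of $\det\RHom(E,E)$ on $\gM$ and of $\det\RHom(E,E)_0$ on $\gN$, with isomorphisms of square roots
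\begin{equation}\label{eq:or}
o(E\oplus E')\cong o(E)\otimes o(E')\otimes\det\RHom(E,E').
\end{equation}
Orientation data exist if $X$ has a spin compactification \cite{JU}. Suppose $X$ is open in $K_S$ for a projective surface $S$. Take $\overline X=\PP(K_S\oplus\OO)$, with projection $\pi$ and divisor at infinity $D$. The relative Beilinson resolution and Serre duality on $S$ give the \emph{standard orientation}
\begin{equation}\label{eq:standard}
o(E)=\det\RHom_S\bigl(R\pi_*E,\,R\pi_*E(-D)\bigr),
\end{equation}
which satisfies (A1).

We write $\gM^T$ and $\gN^T$ for the stacks of equivariant objects. They inherit d-critical structures and orientation data
\begin{equation}\label{eq:oT}
o^T(E)=o(E)\otimes\bigl(\det\RHom(E,E)^{>0}\bigr)^{-1}.
\end{equation}
The superscript denotes the part of positive weight, and on $\gN^T$ one uses the traceless complex.

Let $\tau$ be the standard character of $T$, and let $\vee$ be the involution $\tau\mapsto\tau^{-1}$. We write $\chi_T(E,E')\in\Z[\tau^{\pm1}]$ for the character of $\RHom(E,E')$, and $\langle E,E'\rangle$ for its constant term. From now on, $\Hom$ and $\Ext^p$ are taken in the equivariant category, while $\RHom$ includes all weights.

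\subsection{Localization and the integral identity}
We use the following result of Descombes \cite[Theorems 1.1 and 1.2]{Des}. Versions of the second part were also proved in \cite{KPS,Bu}.

\begin{thm}\label{thm:des}
\begin{enumerate}
\item Let $P$ be a separated scheme of finite type with a $T$-action, an invariant d-critical structure and an equivariant orientation. The set of points attracted to a connected component $F$ of $P^T$ has virtual motive $\LL^{\ind F/2}[F]_\vir$. Here $\ind F$ is the rank of the positive part of the virtual tangent space.
\item Let $\mathfrak X$ be an oriented d-critical stack, quasi-separated and with affine stabilizers. Consider the stacks of graded and filtered points,
\[
\Grad\mathfrak X\xleftarrow{\ p\ }\Filt\mathfrak X\xrightarrow{\ \eta\ }\mathfrak X .
\]
Then $p_!\eta^*$ takes the DT sheaf of $\mathfrak X$ to that of $\Grad\mathfrak X$, twisted by $\LL^{\ind/2}$. Here $\ind$ is the rank of the positive part of the tangent complex.
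\end{enumerate}
\end{thm}

Any orientation becomes equivariant on passing to the double cover of $T$, so that hypothesis is no restriction. For sets of equivariant objects $\cS_1$ and $\cS_2$, let $\cS_1*\cS_2$ be the set of middle terms of triangles $E_1\to E\to E_2$ with $E_i\in\cS_i$.

\begin{lem}\label{lem:int}
Let $\cS_1,\cS_2$ be constructible sets of finite type, one in $\gM^T$ and the other in $\gM^T$ or $\gN^T$. Suppose that for all $E_i\in\cS_i$ the object $E_1\oplus E_2$ has no negative self-extensions, $\Hom(E_1,E_2)=0$, and $\langle E_2,E_1\rangle=c$. Then
\[
[\cS_1*\cS_2]_\vir=\LL^{-c/2}\,[\cS_1]_\vir\,[\cS_2]_\vir .
\]
\end{lem}
\begin{proof}
Regard $\cS_1\times\cS_2$ as a set of graded points. By additivity and \eqref{eq:or}, the DT sheaf there is the exterior product. The filtered points above this set are the triangles $E_1\to E\to E_2$, and the positive part of the tangent complex has rank $-c$. By the vanishing assumptions, an isomorphism of middle terms extends uniquely to an isomorphism of triangles. So $\eta$ is an equivalence onto $\cS_1*\cS_2$ on groupoids of $\C$-points. Now apply Theorem~\ref{thm:des}(2).
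\end{proof}

\subsection{Chains}
The three weights at a fixed point add up to zero, and one of them vanishes. As the action is faithful, they are $0,1,-1$. By Luna's slice theorem, each fixed point has an invariant affine neighbourhood with a strongly \'etale map to $\A^3$. We use coordinates $x,u,v$, which are functions of weights $0,1,-1$. The $u$-axis is tangent to $L^-_i$, and the $v$-axis to $L_i^+$.

A compact invariant irreducible curve is therefore a fixed curve or an orbit closure isomorphic to $\PP^1$. At each fixed point, one orbit leaves along the $u$-axis and one arrives along the $v$-axis. Fix an equivariant ample line bundle $H$, and let $\eta_i$ be its weight on $C_i$. A chain from $C_i$ to $C_j$ has degree $\eta_j-\eta_i>0$. Hence there are no cycles of orbits, and the fixed points of a chain lie on distinct fixed curves. Two different chains from $C_i$ to $C_j$ are disjoint.

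\begin{lem}\label{lem:model}
Let $W$ be a chain with successive fixed points $p_0,\dots,p_n$, or a single fixed point $p_0$. Let $R=\C[\![x,y]\!]$, with maximal ideal $\mathfrak m$. There are $f_0,\dots,f_n\in\mathfrak m\setminus\mathfrak m^2$ such that the infinitesimal neighbourhoods of $W$ in $X$ are described equivariantly by the charts
\[
\Spec R[u_c,v_c]/(u_cv_c-f_c),\qquad 0\le c\le n,
\]
glued by $u_{c-1}v_c=1$.
\end{lem}
\begin{proof}
Let $U_c$ be a Luna neighbourhood of $p_c$, and let $R_c$ be the completed local ring of $U_c/\!\!/T$ at the image of $p_c$. Then $R_c=\C[\![x_c,f_c]\!]$ with $f_c=u_cv_c$, and the base change of $U_c$ to $R_c$ has the stated form. The open orbit between $p_{c-1}$ and $p_c$ lies in both $U_{c-1}$ and $U_c$. Its infinitesimal neighbourhoods have coordinate rings
\[
(R_{c-1}/\mathfrak m^N)[u_{c-1}^{\pm1}]=(R_c/\mathfrak m^N)[v_c^{\pm1}].
\]
Taking invariants identifies $R_{c-1}$ with $R_c$. The element $u_{c-1}v_c$ is a unit of this ring, and we absorb it into $v_c$ and $f_c$.
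\end{proof}

\begin{cor}\label{cor:chains}
\begin{enumerate}
\item If $W'$ is an invariant subscheme supported on a chain, then $H^1(\OO_{W'})^T=0$.
\item The completed local ring of $M_{ij}$ at $W$ is $R/(f_0,f_n)$. Hence $M_{ij}$ is a finite disjoint union of smooth curves and of schemes $\Spec\C[x]/(x^m)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) On $W'$ only consecutive charts meet. The invariant functions on each overlap are images of elements of $R$. So the invariant part of the \v Cech differential is surjective.

(2) Consider an invariant flat deformation of $W$ over a local Artin ring $A$. On each chart its ring of invariants is $A$, and this gives a homomorphism $R\to A$. For $0<c<n$, the ring $A[u_c,v_c]/(u_cv_c-f_c)$ is flat with the correct closed fibre, so it is the coordinate ring of the deformation. For $c=0$ the part of weight $-1$ must vanish. Thus $v_0=0$, and $f_0$ maps to zero in $A$. Likewise $u_n=0$, and $f_n$ maps to zero. Conversely, these formulae define a deformation for every homomorphism $R/(f_0,f_n)\to A$. Finally, $R/(f_0)$ is a discrete valuation ring, and all chains in $M_{ij}$ have the same Hilbert polynomial.
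\end{proof}

\subsection{Partitions}
The box $\square=(a,b)$ belongs to $\lambda$ if $b\le\lambda_a$. For any box, put $\arm_\lambda(\square)=\lambda_a-b$ and $\leg_\lambda(\square)=\lambda'_b-a$. The \emph{Maya diagram} of $\lambda$ and its complement in $\Z+\oh$ are
\[
S(\lambda)=\{\lambda_a-a+\tfrac12\mid a\ge1\},\qquad S(\lambda)^c=\{b-\lambda'_b-\tfrac12\mid b\ge1\}.
\]
The $a$-th element of the first set exceeds the $b$-th element of the second exactly when $(a,b)\in\lambda$. Put $\delta=\tau^\oh-\tau^{-\oh}$. Then, as series in $\tau^{-1}$,
\begin{equation}\label{eq:maya}
\delta^{-1}\Bigl(1+\delta^2\sum_{(a,b)\in\lambda}\tau^{b-a}\Bigr)=\sum_{k\in S(\lambda)}\tau^k .
\end{equation}

Let $D_\lambda(x,y)=1-(1-x)(1-y)\sum_{(a,b)\in\lambda}x^{b-1}y^{a-1}$. We have
\begin{multline}\label{eq:NY}
\sum_{a,b\ge1}q^{b-1-\lambda_a}t^{a-1-\mu'_b}=\frac{D_\lambda(q^{-1},t)\,D_\mu(q,t^{-1})}{(1-q)(1-t)}\\
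=\frac1{(1-q)(1-t)}+\sum_{\square\in\lambda}q^{-\arm_\lambda-1}t^{-\leg_\mu-1}+\sum_{\square\in\mu}q^{\arm_\mu}t^{\leg_\lambda}.
\end{multline}
The first equality is a summation of geometric series. The second is the character formula of \cite[Theorem 2.11]{NY}.

\section{The universal DT series of vertical sheaves}

\subsection{Vertical sheaves and roots}
An equivariant sheaf on $X$ is \emph{vertical} if its support is a finite union of chains and fixed points. Vertical sheaves form a Noetherian abelian category $\cV$. Let $\cP\subset\cV$ be the subcategory of zero-dimensional sheaves.

For $V\in\cV$, define integers $\alpha_{i,k}(V)$, with $k\in\Z+\oh$, by
\[
\chi_T\bigl(V\otimes^{\mathbf L}\OO_{C_i}\bigr)=\delta\cdot\alpha_i(V),\qquad \alpha_i(V)=\sum_k\alpha_{i,k}(V)\,\tau^k .
\]
We collect them in a vector $\alpha(V)=\sum\alpha_{i,k}(V)\,e_{i,k}$. The Koszul complex of $u,v$ gives the following values.
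\begin{itemize}
\item A skyscraper sheaf of weight $n$ on $C_i$ has $\alpha=e_{i,n-\oh}-e_{i,n+\oh}$.
\item A line bundle on a chain from $C_i$ to $C_j$, with weights $k+\oh$ and $l-\oh$ at the two ends, has $\alpha=e_{i,k}-e_{j,l}$.
\end{itemize}
Every vertical sheaf has a filtration by such sheaves. So $\alpha(V)$ is well defined, and the $H$-degree and the Euler characteristic are
\[
\deg V=-\sum\eta_i\,\alpha_{i,k}(V),\qquad\chi(V)=-\sum k\,\alpha_{i,k}(V).
\]
The \emph{class} of $V$ is $\gamma(V)=(\beta(V),\alpha(V))$, where $\beta(V)\in H_2(X,\Z)$.

For an equivariant perfect complex $E$, let $\rho_i(E)\in\Z[\tau^{\pm1}]$ be the equivariant rank of its derived restriction to $C_i$. The localization formula gives
\begin{equation}\label{eq:loc}
\chi_T(E,V)=-\delta^{-1}\sum_i\rho_i(E)^\vee\,\alpha_i(V).
\end{equation}
Vertical sheaves have $\rho_i=0$. Therefore
\begin{equation}\label{eq:sym}
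\chi_T(V',V)=0\qquad\text{for all }V,V'\in\cV .
\end{equation}

Our set of positive roots is $\Delta_+=\Delta_+^{\rm ch}\sqcup\Delta_+^{\rm pt}$, where
\[
\Delta_+^{\rm ch}=\{e_{i,k}-e_{j,l}\mid i\ne j,\ M_{ij}\ne\emptyset\},\qquad
\Delta_+^{\rm pt}=\{e_{i,k}-e_{i,l}\mid k<l\}.
\]
We put $M_\alpha=M_{ij}$ for a root of the first kind. For a root of the second kind we put $M_\alpha=C_i$ and $\beta_{M_\alpha}=0$.

\subsection{Stable vertical sheaves}
Choose real numbers $\varphi_{i,k}$, linearly independent over $\Q$, with $|\varphi_{i,k}-k|<\oh$. Put $\varphi(V)=-\sum\varphi_{i,k}\alpha_{i,k}(V)$. This is positive on nonzero objects of $\cP$.

We give pure one-dimensional sheaves the slope $\varphi/\deg$, and zero-dimensional sheaves the slope $\varphi/\chi$. Slopes of the second kind count as larger than those of the first. Harder--Narasimhan filtrations exist, because $\cV$ is Noetherian and the denominators are integers \cite[Proposition 4.10]{MS}. Distinct roots have distinct slopes.

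\begin{prop}\label{prop:stable}
If $V$ is stable, then $\alpha(V)\in\Delta_+$. For each $\alpha\in\Delta_+$, the stable sheaves with $\alpha(V)=\alpha$ form an open substack of $\gM^T$ isomorphic to $M_\alpha\times B\C^*$. The map to $M_\alpha$ is given by the support.
\end{prop}
\begin{proof}
The support of a stable sheaf $V$ is connected, so Lemma~\ref{lem:model} applies. The ideal $\mathfrak m$ acts on $V$ by nilpotent equivariant endomorphisms, hence by zero. Thus $V$ lives on the curve with charts $u_cv_c=0$. This curve is the toric boundary of the minimal resolution $\Sigma$ of the $A_n$ singularity.

The numbers $\alpha_{i,k}(V)$ can equally be computed on $\Sigma$. Localization on $\Sigma$ and Serre duality give
\[
\sum_{i,k}\alpha_{i,k}(V)^2=\langle V,V\rangle_\Sigma=2-\dim\Ext^1_\Sigma(V,V).
\]
The entries of $\alpha(V)$ add up to zero and do not all vanish. It follows that $\alpha(V)=e_{i,k}-e_{j,l}$ and $\Ext^1_\Sigma(V,V)=0$.

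\emph{The case $i\ne j$.} At a fixed point on $C_c$, the number $\alpha_c(V)|_{\tau=1}$ is the rank of $V$ on the outgoing orbit minus its rank on the incoming orbit. So $V$ is pure of rank one on a chain $W$ from $C_i$ to $C_j$. As $V$ is indecomposable, it is a line bundle on $W$. It is determined by its weights at the nodes.

Suppose that the weight at a node on $C_c$ is $n$. The subsheaves of sections supported before and after this node have vectors $e_{i,k}-e_{c,n-\oh}$ and $e_{c,n+\oh}-e_{j,l}$. Both have smaller slope than $V$ if and only if
\[
\varphi_{c,n-\oh}<\frac{(\eta_j-\eta_c)\varphi_{i,k}+(\eta_c-\eta_i)\varphi_{j,l}}{\eta_j-\eta_i}<\varphi_{c,n+\oh}.
\]
This holds for exactly one $n$.

These conditions are also sufficient for stability. A saturated subsheaf is a direct sum of sheaves of sections supported on subchains. For an inner subchain, the class of such a sheaf is the sum of the classes of two of the subsheaves above, minus the class of $V$. So each chain carries exactly one stable sheaf with the given $\alpha$.

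A deformation of a line bundle on $W$ is locally cyclic, so it is a line bundle on a flat deformation of $W$. Since $H^1(\OO_W)=H^2(\OO_W)=0$, the two equivariant deformation functors agree. The inequalities at the nodes persist under deformation. Hence the stable locus is open and has coarse space $M_{ij}$.

\emph{The case $i=j$.} Now $V$ is zero-dimensional, with one-dimensional weight spaces of weights $k+\oh,\dots,l-\oh$. We have $uv=0$ on $V$, and $V$ is indecomposable. So exactly one of $u,v$ is nonzero across each gap between consecutive weights. It must point into the side of smaller slope. As before, these conditions are sufficient.

So there is one stable sheaf at each point of $C_i$. Since $\Ext_\Sigma^1(V,V)=0$, the space $\Ext^1(V,V)$ is spanned by translation in $x$. This deformation is unobstructed. Hence the stable locus is open and has coarse space $C_i$.

In both cases the $\C^*$-gerbe is trivial, because $M_\alpha$ consists of smooth curves and fat points.
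\end{proof}

Let $M$ be a connected component of $M_\alpha$. If $M$ is a curve, the orientation $o^T$ defines a sign local system $\varepsilon_{M,\alpha}$ on it, and we put $h_{M,\alpha}=[H_c^*(M,\varepsilon_{M,\alpha})]$. If $M$ is a fat point, we put $h_{M,\alpha}=h_M$. The local system $\varepsilon_M$ of the introduction is defined in the same way from the family of structure sheaves $\OO_W$.

\subsection{Semistable vertical sheaves}
For a collection $\cS$ of vertical sheaves, write $A_\cS=\sum_\gamma[\cS_\gamma]_\vir\,y^\gamma$, where $\cS_\gamma$ is the part of class $\gamma$. The variables $y^\gamma$ commute, in accordance with \eqref{eq:sym}.

\begin{prop}\label{prop:ss}
The series of semistable sheaves whose slope is that of $\alpha\in\Delta_+$ is
\[
A^\alpha=\prod_{M\subset M_\alpha}\mathsf E\bigl(h_{M,\alpha};\,y^{(\beta_M,\alpha)}\bigr).
\]
\end{prop}
\begin{proof}
These sheaves are iterated extensions of stable sheaves with vector $\alpha$. Non-isomorphic stable sheaves with vector $\alpha$ have disjoint supports. So we may treat each component $M$ separately.

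The universal stable sheaf defines an exact functor $\Phi$ from finite length sheaves on $M$ to $\cV$. On skyscraper sheaves, $\Phi$ is bijective on $\Hom$ and $\Ext^1$ by Proposition~\ref{prop:stable}. It is also injective on $\Ext^2$. Indeed, this group is nonzero only for $M=\Spec\C[x]/(x^m)$ with $m\ge2$. It is then spanned by the obstruction to extending the tautological family to $\C[x]/(x^{m+1})$. The image of this class is nonzero, because the universal stable sheaf does not extend.

By the five lemma, the same three statements hold for all finite length sheaves. Thus $\Phi$ is fully faithful, its image is closed under extensions, and it induces isomorphisms of deformation functors. It identifies the stack $\Coh^n(M)$ of sheaves of length $n$ with an open substack of $\gM^T$. These substacks make up the semistable locus in question.

\emph{Curves.} The stack $\Coh^n(M)$ is smooth of dimension zero. By \eqref{eq:or}, its orientation local system pulls back to $\varepsilon_{M,\alpha}^{\boxtimes n}$ on the space of $n$ distinct ordered points. The fundamental group of this space surjects onto that of $\Sym^nM$. The latter surjects onto that of $\Coh^n(M)$, since the cyclic sheaves are open and dense and have connected stabilizers. So the orientation local system is pulled back from the symmetric power of $\varepsilon_{M,\alpha}$ on $\Sym^nM$.

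Let $A(z)$ be the generating series. Count sheaves with a section, stratified by the image of the section. This gives
\[
A(\LL z)=\Bigl(\sum_n\sigma^n(h_{M,\alpha})z^n\Bigr)A(z).
\]
Hence $A(z)=\mathsf E(h_{M,\alpha};z)$.

\emph{Fat points.} Here $\Coh^n(M)=[Z/\GL_n]$, where $Z\subset\mathfrak{gl}_n$ is defined by the ideal $J$ of entries of $x^m$. The orientation is unique up to isomorphism, since $Z$ is a cone and $\GL_n$ is connected. We claim that the d-critical structure is isomorphic to the one defined by $g=\tr x^{m+1}$. Granting this, the series is that of the one-loop quiver with potential $x^{m+1}$. By Davison and Meinhardt (\cite{DM1}, or \cite[Theorem A]{DM3}), it equals $\mathsf E(1-[\mu_{m+1}];z)$.

The claim is clear for $m=1$, so let $m\ge2$. The d-critical structure is the class modulo $J^2$ of an invariant polynomial $f$ with $f(0)=0$. The partial derivatives of $f$ lie in $J$, and generate it near the origin \cite[Proposition 2.7]{Joy}. The lowest term of $f$ therefore has degree $m+1$. By equivariance, its gradient is $cx^m+c'\tr(x^m)\cdot1$. For $n\ge2$ the form $\tr(x^m)\,d\tr x$ is not closed, so $c'=0$. For $n=1$ the two terms are proportional. After rescaling $x$, the lowest term of $f$ is $g$.

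Let $f_d$ be the next nonzero homogeneous term. Its partial derivatives lie in $J$, so $f_d\in J$ by Euler's formula. By averaging, $f_d=\xi(g)$ for an invariant homogeneous vector field $\xi$, which raises degrees. For a constant vector field $\partial$ we have
\[
\xi(\partial g)=\partial f_d-[\partial,\xi](g)\in J,
\]
so $\xi$ preserves $J$.

Invariants of positive degree are nilpotent modulo $J$, and the equivariant maps $\mathfrak{gl}_n\to\mathfrak{gl}_n$ form a finite module over the invariants. So all invariants and equivariant maps of large degree vanish modulo $J^2$. Consequently $\exp(-\xi)$ is an equivariant automorphism of $\C[\mathfrak{gl}_n]/J^2$ preserving $J$. It removes $f_d$ and does not change the lower terms. After finitely many such steps we have $f\equiv g$ modulo $J^2$.
\end{proof}

\subsection{The universal series}
For a real number $N$, let $\cV_N$ consist of the vertical sheaves whose one-dimensional Harder--Narasimhan factors all have slope greater than $-N$. Let $\Delta_N\subset\Delta_+$ be the corresponding set of roots. It contains $\Delta_+^{\rm pt}$.

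\begin{thm}\label{thm:univ}
In each class, $\cV_N$ is constructible of finite type. We have
\[
A_{\cV_N}=\prod_{\alpha\in\Delta_N}A^\alpha,\qquad A_\cP=\prod_{\alpha\in\Delta^{\rm pt}_+}A^\alpha .
\]
\end{thm}
\begin{proof}
We first show that a given vector is a sum of roots $e_{i,k}-e_{j,l}\in\Delta_N$ in only finitely many ways. The degree bounds the number of summands in $\Delta_+^{\rm ch}$. For these summands $l-k$ is bounded below, and for the others $l-k\ge1$. The total of the numbers $l-k$ is the Euler characteristic. So the number of summands and all the $|l-k|$ are bounded.

Group the summands into connected clusters, joining two of them if they share an index $(i,k)$. Each cluster has nonzero sum, because it has positive degree or else positive Euler characteristic. So each cluster involves an index at which the given vector is nonzero. This bounds all the indices.

There are therefore finitely many Harder--Narasimhan types in each class. Now apply Lemma~\ref{lem:int} repeatedly, using \eqref{eq:sym} and Proposition~\ref{prop:ss}.
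\end{proof}

\section{Motivic DT framed by a thickened curve}

\subsection{The framing object}
Over a field $K$, each weight space of $K[\![u,v]\!]$ is free of rank one over $K[\![uv]\!]$. So every $T$-invariant ideal is monomial. At the generic point of $C_i$, an invariant proper subscheme $Z\subset X$ of dimension at most one therefore determines a partition $\lambda^i$. The box $(a,b)$ corresponds to the monomial $u^{b-1}v^{a-1}$ outside the ideal. We call $\bla=(\lambda^1,\dots,\lambda^r)$ the \emph{type} of $Z$.

Along $C_i$ the ideals $(u)$ and $(v)$ do not depend on the coordinates, since they are generated by the functions of positive and of negative weight. So each tuple $\bla$ as in Theorem~\ref{thm:main} defines a Cohen--Macaulay curve $C_\bla$ supported on the fixed locus. Let $I=I_\bla$ be its ideal sheaf. The subschemes of type $\bla$ correspond to the subsheaves of $I$ with vertical quotient.

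The type of a fixed stable pair is that of its support curve. The type can be read off from the ranks $\rho_i$, so it is locally constant in families.

From \eqref{eq:loc} and \eqref{eq:maya} we obtain
\begin{equation}\label{eq:IV}
\chi_T(I,V)=\sum_i\alpha_i(V)\sum_{n\in S(\lambda^i)}\tau^{-n}.
\end{equation}
Put $\theta(V)=\langle I,V\rangle$. On a root this is
\begin{equation}\label{eq:theta}
\theta(e_{i,k}-e_{j,l})=\mathbf 1_{S(\lambda^i)}(k)-\mathbf 1_{S(\lambda^j)}(l)\in\{-1,0,1\}.
\end{equation}

Let $\cT\subset\cV$ consist of the vertical quotients of direct sums of copies of $I$, with no twists by characters. Let $\cF\subset\cV$ consist of the sheaves $V$ with $\Hom(I,V)=0$.

\begin{prop}\label{prop:rigid}
\begin{enumerate}
\item The sheaf $I$ is an isolated reduced point of $\gN^T$.
\item We have $\Ext^p(I,V)=0$ for all $V\in\cV$ and $p\ge2$.
\item We have $\Ext^1(I,V)=0$ for all $V\in\cT$.
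\end{enumerate}
\end{prop}
\begin{proof}
The sheaf $I$ has homological dimension at most one, and $\sHom(I,I)=\OO_X$. The sheaf $\sExt^1(I,I)$ is supported on the fixed curves. In a Luna chart on $C_i$ it is pulled back from the module of self-extensions of the monomial ideal in $\C[u,v]$. That module is the tangent space to the Hilbert scheme of the plane. Its character is
\begin{equation}\label{eq:hilb}
\sum_{\square\in\lambda^i}\bigl(u^{\arm}v^{-\leg-1}+u^{-\arm-1}v^{\leg}\bigr).
\end{equation}
The $T$-weights are plus and minus the hook lengths. So $\sExt^1(I,I)$ has no part of weight zero, which proves (1).

For vertical $V$ the sheaf $\sExt^1(I,V)$ has finite support. Together with the local-to-global spectral sequence, this gives (2) and an exact sequence
\[
0\to H^1(\sHom(I,V))^T\to\Ext^1(I,V)\to H^0(\sExt^1(I,V))^T\to0 .
\]

Let $I^{\oplus n}\to V$ be surjective. Then $\sExt^1(I,V)$ is a quotient of $\sExt^1(I,I)^{\oplus n}$, so the right-hand term vanishes. The induced map $\OO_X^{\oplus n}\to\sHom(I,V)$ is surjective away from $C_\bla$, so its cokernel has finite support. It factors through $\OO_{W'}^{\oplus n}$, where $W'$ is the scheme-theoretic support of $V$. The left-hand term is therefore a quotient of $H^1(\OO_{W'}^{\oplus n})^T$. This is zero by Corollary~\ref{cor:chains}(1).
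\end{proof}

\subsection{Decomposing the universal series}
The torsion pair in the next lemma is modelled on a construction for modules due to Auslander and Smal\o\ \cite{AS}.

\begin{lem}\label{lem:T}
The pair $(\cT,\cF)$ is a torsion pair in $\cV$. We have $\cT\subset\cV_N$ for large $N$, and
\[
A_\cT=\prod_{\alpha\in\Delta_+,\ \theta(\alpha)=1}A^\alpha .
\]
\end{lem}
\begin{proof}
Clearly $\Hom(\cT,\cF)=0$. For $V\in\cV$, let $V'\in\cT$ be the image of $\Hom(I,V)\otimes I\to V$. Since $\Ext^1(I,V')=0$, every map $I\to V/V'$ lifts to $V$ and is therefore zero. So $V/V'\in\cF$, and we have a torsion pair. Membership in $\cT$ and in $\cF$ are constructible conditions.

By Proposition~\ref{prop:rigid}, $\theta$ is positive on nonzero objects of $\cT$ and is nonpositive on $\cF$. A stable quotient of an object of $\cT$ lies in $\cT$. By \eqref{eq:theta}, its root satisfies $k\in S(\lambda^i)$ and $l\notin S(\lambda^j)$. Thus $k$ is bounded above and $l$ is bounded below. So for large $N$, all roots with $\theta=1$ lie in $\Delta_N$, and $\cT\subset\cV_N$.

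Since $\cV_N$ is closed under quotients and extensions, Lemma~\ref{lem:int} gives
\[
A_{\cV_N}=A_\cT\cdot A_{\cF\cap\cV_N}.
\]
The logarithm of the first factor involves only classes with $\theta>0$. The logarithm of the second involves only classes with $\theta\le0$. Comparison with Theorem~\ref{thm:univ} gives the formula.
\end{proof}

\subsection{Relating the universal and framed series}
Suppose $E\in\gN^T$ has cohomology in degrees $0$ and $1$, with $H^0(E)$ an ideal of type $\bla$ and $H^1(E)$ vertical. We assign to it the class $\gamma(I/H^0(E))+\gamma(H^1(E))$. Let $\mathcal I_\bla$ and $\mathcal J_\bla$ be the loci of fixed ideal sheaves and of fixed stable pairs of type $\bla$. Let $Z^\bla_\DT$ and $Z^\bla_\PT$ be the generating series of their virtual motives, in the variables $y^\gamma$. Put
\[
Z_\alpha=\prod_{M\subset M_\alpha}\zeta\bigl(h_{M,\alpha};\,y^{(\beta_M,\alpha)}\bigr).
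\]

\begin{thm}\label{thm:framed}
We have
\[
Z^\bla_\DT=\prod_{\substack{\alpha\in\Delta_+\\ \theta(\alpha)=1}}Z_\alpha,\qquad\qquad
Z^\bla_\PT=\prod_{\substack{\alpha\in\Delta^{\rm ch}_+\\ \theta(\alpha)=1}}Z_\alpha\ \cdot\prod_{\substack{\alpha\in\Delta^{\rm pt}_+\\ \theta(\alpha)=-1}}Z_\alpha .
\]
\end{thm}

The proof uses two identities of the kind found in \cite{ER,Bri,Tod}.

\begin{lem}\label{lem:hall}
We have $\cT[-1]*\{I\}=\mathcal I_\bla*\cT[-1]$ and $\cP[-1]*\mathcal J_\bla=\mathcal I_\bla*\cP[-1]$.
\end{lem}
\begin{proof}
An object on the left of the first identity is a complex $I\to V$ with $V\in\cT$. Its kernel lies in $\mathcal I_\bla$ and its cokernel lies in $\cT$.

Conversely, let $E$ have $H^0(E)=I_Z\in\mathcal I_\bla$ and $H^1(E)=V'\in\cT$. The obstruction to extending the inclusion $I_Z\to I$ to a map $E\to I$ lies in $\Ext^2(V',I)$. This group is dual to $\Ext^1(I,V')$, which vanishes by Proposition~\ref{prop:rigid}(3). The cone of $E\to I$ is an extension of $V'$ by $I/I_Z$, so it lies in $\cT$.

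An object on the left of the second identity has torsion-free $H^0$ of type $\bla$ and zero-dimensional $H^1$. So it belongs to the right-hand side. Conversely, let $E$ belong to the right-hand side. The inclusion $H^0(E)\to\OO_X$ extends to $E$, because $\Ext^2(H^1(E),\OO_X)=0$. Thus $E$ is a complex $\OO_X\to F$ with zero-dimensional cokernel. Dividing $F$ by its maximal zero-dimensional subsheaf gives a stable pair, and the required triangle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:framed}]
All four products in Lemma~\ref{lem:hall} satisfy the hypotheses of Lemma~\ref{lem:int}. Negative extensions vanish for degree reasons and because $H^0(E)$ is torsion-free. We have $\Hom(V[-1],I)=0$ by Proposition~\ref{prop:rigid}(2) and Serre duality. For $V\in\cP$ and a stable pair $E$, we have $\Hom(V[-1],E)=0$ by purity. Finally, $\Hom(I_Z,V[-1])=0$. All classes that occur are classes of objects of $\cV_N$, so each coefficient below is a finite sum.

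For $E$ of type $\bla$ and $V\in\cV$, equation \eqref{eq:sym} and Serre duality give
\[
\langle E,V[-1]\rangle=-\theta(V),\qquad\langle V[-1],E\rangle=\theta(V).
\]
For a series $A$, let $A^\pm$ be the result of the substitution $y^\gamma\mapsto\LL^{\pm\theta(\gamma)/2}y^\gamma$. The two identities become
\begin{equation}\label{eq:wc}
A_\cT^+=Z^\bla_\DT\cdot A_\cT^-,\qquad A_\cP^+\cdot Z^\bla_\PT=Z^\bla_\DT\cdot A_\cP^- .
\end{equation}
By \eqref{eq:Ezeta} and \eqref{eq:theta}, we have $(A^\alpha)^+/(A^\alpha)^-=Z_\alpha^{\theta(\alpha)}$. It remains to substitute Lemma~\ref{lem:T} and Theorem~\ref{thm:univ}.
\end{proof}

\section{DT/PT series}

\subsection{Passing to the geometric variables}
By Theorem~\ref{thm:des}(1), a component $F$ of $P_n(X,\beta)^T$ contributes $\LL^{\ind F/2}s^nQ^\beta[F]_\vir$ to $Z_\PT^+$. Let $E\in F$ have type $\bla$ and class $\gamma(V)$. Then $[E]=[I]-[V]$. By \eqref{eq:sym} and Serre duality, the virtual tangent space at $E$ is that at $I$ plus $\chi_T(I,V)-\chi_T(I,V)^\vee$.

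Write $\chi_T(I,V)=\sum_wc_w\tau^w$, and put $\ind V=\sum_{w>0}c_w-\sum_{w<0}c_w$. Then the pairs with a limit of type $\bla$ contribute the monomial of $I$, times the image of $Z_\PT^\bla$ under
\begin{equation}\label{eq:subs}
y^{(\beta,\alpha)}\longmapsto \LL^{\ind(\alpha)/2}\,s^{\chi(\alpha)}\,Q^\beta .
\end{equation}
The same holds for ideal sheaves.

\begin{lem}\label{lem:weights}
\begin{enumerate}
\item The monomial of $I$ is $\prod_iw_i(\lambda^i)$.
\item The vectors $\alpha=e_{i,k}-e_{j,l}$ with $\theta(\alpha)=1$ are indexed by pairs $a,b\ge1$, and
\[
\LL^{\ind(\alpha)/2}s^{\chi(\alpha)}=s\,q^{\,b-1-\lambda^i_a}\,t^{\,a-1-(\lambda^j)'_b}.
\]
For $i=j$, such a vector is a positive root exactly when $(a,b)\notin\lambda^i$.
\item The roots $\alpha=e_{i,k}-e_{i,l}\in\Delta_+^{\rm pt}$ with $\theta(\alpha)=-1$ are indexed by the boxes of $\lambda^i$, and $\LL^{\ind(\alpha)/2}s^{\chi(\alpha)}=s\,q^{\arm}t^{\leg}$.
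\end{enumerate}
\end{lem}
\begin{proof}
(1) We treat one curve and drop the index $i$. The structure sheaf of the thickened curve is filtered by the line bundles $(L^-)^{1-b}\otimes(L^+)^{1-a}$, for $(a,b)\in\lambda$. Its Euler characteristic is therefore
\[
(1-g)|\lambda|-d^-n(\lambda')-d^+n(\lambda).
\]
The virtual tangent space at $I$ depends only on this class in $K$-theory. It is the Euler characteristic over $C$ of \eqref{eq:hilb}, with $u=(L^-)^{-1}$ and $v=(L^+)^{-1}$. The first terms in \eqref{eq:hilb} are those of positive weight. By Riemann--Roch, the index is
\[
(1-g+d^+)|\lambda|-d^-n(\lambda')+d^+n(\lambda).
\]
These two exponents give $w(\lambda)$.

(2), (3) By \eqref{eq:IV}, we have $c_w=\mathbf 1_{S(\lambda^i)}(k-w)-\mathbf 1_{S(\lambda^j)}(l-w)$. The sum of all $c_w$ is $\chi(\alpha)=l-k$. Hence
\[
\ind(\alpha)=l-k-\theta(\alpha)-2\,\#\{n\in S(\lambda^i)\mid n>k\}+2\,\#\{n\in S(\lambda^j)\mid n>l\}.
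\]
Write $\lambda=\lambda^i$ and $\mu=\lambda^j$. In case (2) we have $k=\lambda_a-a+\oh$ and $l=b-\mu'_b-\oh$. The two cardinalities are $a-1$ and $\mu_b'$. Thus
\[
\chi(\alpha)=a+b-1-\lambda_a-\mu'_b,\qquad\ind(\alpha)=b-a-\lambda_a+\mu'_b .
\]
In case (3) we have $k=b-\lambda'_b-\oh$ and $l=\lambda_a-a+\oh$, with $(a,b)\in\lambda$. The two cardinalities are $\lambda'_b$ and $a-1$. Thus $\chi(\alpha)=\arm+\leg+1$ and $\ind(\alpha)=\arm-\leg$.
\end{proof}

Theorem~\ref{thm:framed} and Lemma~\ref{lem:weights} give the general form of our result. The products converge, because only finitely many factors affect a given monomial $s^nQ^\beta$.

\begin{thm}\label{thm:general}
Let $X$ be a smooth quasi-projective Calabi--Yau threefold with a faithful volume-preserving $T$-action without isolated fixed points, and with any orientation data. Then the formula of Theorem~\ref{thm:main} holds after each factor $\zeta_M(z)$ is replaced by $\zeta(h_{M,\alpha};z)$. Here $M$ is a fixed curve or a component of a space of chains, and $\alpha$ is the root attached to that factor by Lemma~\ref{lem:weights}. \qed
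\end{thm}

\subsection{The local systems}

\begin{lem}\label{lem:eps}
Assume \textup{(A1)}, and let $M\subset M_\alpha$ be a projective curve. If $\alpha\in\Delta_+^{\rm pt}$, then $\varepsilon_{M,\alpha}$ is trivial. If $\alpha\in\Delta_+^{\rm ch}$, then $\varepsilon_{M,\alpha}\cong\varepsilon_M$.
\end{lem}
\begin{proof}
On a projective curve, a sign local system is determined by its line bundle. For a universal family $V$ over $M$, this line bundle is $o^T(V)\otimes K_M^{-1}$.

Let $V,V'$ be flat families of vertical sheaves over $M$, supported on the universal point or the universal chain. We claim that in the equivariant $K$-theory of $M$,
\begin{equation}\label{eq:famloc}
[\RHom(V,V')]=\Bigl(\sum_i\alpha_i(V)^\vee\alpha_i(V')\Bigr)\bigl([K_M]-[\OO_M]\bigr).
\end{equation}
Suppose the general support meets $C_i$. The point of intersection defines a map $M\to C_i$, which is injective and hence an isomorphism. Let $\Gamma$ be its graph. The restriction of $V$ to $M\times C_i$ is $\delta\alpha_i(V)[\OO_\Gamma]$, up to classes of finite support. Those classes pair to zero with classes of rank zero. The pushforward of $[\OO_\Gamma]^\vee[\OO_\Gamma]$ to $M$ is $[\OO_M]-[T_M]=[K_M]-[\OO_M]$. So \eqref{eq:famloc} follows from the localization formula.

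In particular, $\det\RHom(V,V')$ depends only on the one-cycles of $V$ and $V'$. It is trivial if one of the families is zero-dimensional. Degenerating an extension to a direct sum shows that \eqref{eq:or} holds, as an isomorphism of line bundles on $M$, for extensions too. Scalars act trivially on $o(V)$, so twisting $V$ by a line bundle on $M$ does not change $o(V)$. By (A1), extending $V$ by a family of skyscraper sheaves does not change it either.

Let $\alpha=e_{i,k}-e_{i,l}$. The universal stable sheaf $V$ is filtered by families of skyscraper sheaves, so $o(V)$ is trivial. We have $\alpha_i^\vee\alpha_i=2-\tau^{l-k}-\tau^{k-l}$. By \eqref{eq:oT} and \eqref{eq:famloc}, $o^T(V)\cong K_M$. So $\varepsilon_{M,\alpha}$ is trivial.

Now let $\alpha\in\Delta^{\rm ch}_+$, and let $\cW\to M$ be the universal chain. By the proof of Proposition~\ref{prop:stable}, every equivariant line bundle $V$ on $\cW$ defines an \'etale map $M\times B\C^*\to\gM^T$, and hence a sign local system. By \eqref{eq:famloc}, $o^T(V)\cong o(V)$. It suffices to show that $o(V)$ does not depend on $V$.

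Suppose first that the general fibre of $\cW$ is irreducible, and let $\sigma$ be the section of initial points. Over a dense open subset of $M$, the bundle $V$ agrees with some $\OO_\cW(n\sigma)\otimes\tau^m$. The two sign local systems agree there, and hence everywhere. Changing $n$ is a modification by skyscraper sheaves. So $o(V)\cong o(\OO_\cW)$.

In general, the nodes of the general fibre extend to sections of nodes. These cut $\cW$ into families $\cW_c$ of chains with irreducible general fibre. The members of $\cW_c$ are pairwise disjoint, so $\cW_c$ identifies $M$ with a component of a space of chains. The sheaf $V$ is filtered by line bundles on the $\cW_c$. Their orientations do not depend on $V$, by the previous case. The cross terms in \eqref{eq:or} do not depend on $V$, by \eqref{eq:famloc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorem~\ref{thm:general} with Lemma~\ref{lem:eps}. Only projective fixed curves carry boxes, and every local system on $\A^1$ is trivial.
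\end{proof}

\subsection{Rationality and the DT/PT correspondence}

\begin{proof}[Proof of Corollary \ref{cor:rat}]
Only finitely many $\bla$ contribute to a given power of $Q$. For a projective curve $C$ of genus $g$, the function $\zeta_C$ is rational, and Poincar\'e duality gives $\zeta_C(z^{-1})=z^{2-2g}\zeta_C(z)$.

The substitution $s\mapsto s^{-1}$ sends $(q,t)$ to $(t^{-1},q^{-1})$. Using $s^2=qt$ and $d_i^++d_i^-=2g_i-2$, we see that it sends
\[
w_i(\lambda)\prod_{\square\in\lambda}\zeta_{C_i}(sq^{\arm}t^{\leg})
\]
to the same expression for $\lambda'$.

Write $\log\zeta_M(z)=\sum_nb_nz^n$. By \eqref{eq:NY}, the logarithm of the factor of $M\subset M_{ij}$ is
\[
\sum_{n\ge1}b_n\,Q^{n\beta_M}\,\frac{s^n\,D_{\lambda^i}(q^{-n},t^n)\,D_{\lambda^j}(q^n,t^{-n})}{(1-q^n)(1-t^n)} .
\]
Each term is rational in $s$, and the substitution again transposes the partitions. Summing over $\bla$ proves the first statement.

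By \eqref{eq:wc}, the ratio $Z^\bla_\DT/Z^\bla_\PT$ is the product of $Z_\alpha^{\theta(\alpha)}$ over $\Delta_+^{\rm pt}$. A non-projective fixed curve always carries the empty partition, so its factor does not depend on $\bla$. For a projective curve, use Lemmas~\ref{lem:weights} and~\ref{lem:eps}, and \eqref{eq:NY} with $\mu=\lambda$. After the substitution \eqref{eq:subs}, its factor is $\prod_{a,b\ge0}\zeta_{C_i}(sq^at^b)$. So the ratio is the same for all $\bla$, and the second statement follows.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor:eng}]
(1) The threefold is the canonical bundle of the total space of $L^+$, so the standard orientation is defined. There is one fixed curve, and there are no chains. If $\deg L^-<0$, every compact curve lies set-theoretically in $L^+$. Its limit then stays in $X$. Since $P_n(\overline X,\beta)$ is proper, all limits of stable pairs exist.

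(2) Let $T$ scale the fibres of $S$, with the flow going from $C_1$ to $C_2$, and lift the action to $K_S$. The chains are the fibres, so $M_{12}=C$. On this family \eqref{eq:standard} gives $o\cong K_C$, so $\varepsilon_M$ is trivial. The formula follows from Theorem~\ref{thm:main} and \eqref{eq:NY}.

If $d>2g-2$ and $d\ge0$, then $K_S$ has negative degree on every irreducible curve other than $C_1$. So every compact curve in $X$ lies in the union of $S$ and $K_S|_{C_1}=L_1^+$. Again all limits exist.
\end{proof}

\begin{rk}
As a check, the lowest power of $s$ in Corollary~\ref{cor:eng}(2) gives
\[
[P^+_{1-g}(X,C_1+kf)]_\vir=\LL^{\frac{g-1+d}2-k}[\Sym^kC]+\LL^{\frac{1-g+d}2}[\Sym^{k-d}C].
\]
For large $k$ this equals $\LL^{-e/2}[\operatorname{Jac}C]\,[\PP^{e-g}]$, with $e=2k-d+1-g$. That is the virtual motive of the space of divisors on $S$ in this class, which is a projective bundle over the Jacobian.
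\end{rk}

Next, let $B$ be a quasi-projective symplectic surface. Let $C_1,\dots,C_r\subset B$ be distinct smooth connected curves, with equations $f_i$. Consider the conic bundle $uv=f_1\cdots f_r$, where $u$ and $v$ take values in line bundles with product $\OO_B(\sum C_i)$. Let $X$ be its small resolution with charts $u_iv_i=f_i$.

The fixed curves of $X$ are the $C_i$. By Corollary~\ref{cor:chains}, for $i<j$ the scheme $M_{ij}$ is the intersection $C_i\cap C_j$ in $B$. Once orientation data are fixed, our formula computes $Z_\PT^+$ for any configuration of such curves, with arbitrary tangencies and multiple points. A point of contact of order $m$ enters through the vanishing cohomology of $x^{m+1}$. For projective $B$, the result is the instanton sum of the quiver with $g_i$ loops at the vertex $i$ and $C_i\cdot C_j$ edges between $i$ and $j$.

If $B$ is affine, only the empty partitions contribute. This gives a product formula for small resolutions of $cA_n$ singularities. For two transversal lines in $\A^2$ it reads
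\[
Z_\PT=\prod_{a,b\ge0}\bigl(1+Q\,s\,q^at^b\bigr)=\prod_{m\ge1}\prod_{j=0}^{m-1}\bigl(1+\LL^{-\frac m2+\oh+j}s^mQ\bigr).
\]
After the change of sign of $\LL^\oh$, this is the conifold formula of \cite[Corollary 2]{MMNS}.

\subsection{Connection with the refined topological vertex}
Up to a monomial, the vertex of \cite{IKV} with the partition $\lambda$ on its preferred leg is built from two ingredients. The first is the product
\[
\widetilde Z_\lambda=\prod_{\square\in\lambda}\bigl(1-q^{\arm}t^{\leg+1}\bigr)^{-1}.
\]
The second is a sum of products of skew Schur functions in the variables
\[
x_a(\lambda)=t^{a-\oh}q^{-\lambda_a},\qquad y_b(\lambda)=q^{b-\oh}t^{-\lambda'_b}.
\]

Both ingredients have a meaning in Theorem~\ref{thm:main}. The factor of a fixed curve $C$ is
\[
\prod_{\square\in\lambda}\ \sum_{n\ge0}[\Sym^nC]\,\bigl(q^{\arm}t^{\leg+1}\bigr)^n .
\]
This is the Euler product over the points of $C$ with local factor $\widetilde Z_\lambda$. The factor of a family of chains is
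\[
\prod_{a,b\ge1}\zeta_M\bigl(Q^{\beta_M}x_a(\lambda^i)\,y_b(\lambda^j)\bigr).
\]
When $M$ is a reduced point or a curve, this is built from the two Cauchy kernels that result from summing Schur functions over a non-preferred edge. The variables $x_a$ and $y_b$ record the two end weights of those stable equivariant sheaves that pair positively with the thickened curve.

\end{document}
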